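\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\del}{\partial}

\begin{document}
\title{Milnor K-theory and Tate's conjecture in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Schreieder's K-theoretic criterion for the Tate conjecture over a finite field $\F$ from divisors to cycles of every codimension. The Tate and $1$-semi-simplicity conjectures, together with Beilinson's conjecture up to $\ell$-divisible cycles, are equivalent to a statement about Frobenius on the Milnor K-groups of the fields $\bar\F(x_1,\dots,x_N)$ and their tame symbols. In codimension two, the new ingredient is a local--global principle in $K^M_4$.
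\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\F_q$ be a finite field, let $\ell$ be a prime not dividing $q$, and put $L_N=\bar\F(x_1,\dots,x_N)$. The arithmetic Frobenius $\Phi$, which replaces each coefficient of a rational function by its $q$-th power, acts on the Milnor K-groups $K^M_n(L_N)$. For an abelian group $M$ we write
$$
M\hot\Z_\ell=\varprojlim_r M/\ell^r,\qquad M\hot\Q_\ell=(M\hot\Z_\ell)\otimes_{\Z_\ell}\Q_\ell .
$$
Schreieder \cite[Theorem 1.1]{Sch} proved that the Tate conjecture for divisors over $\F$ is equivalent to the injectivity of $\Phi-q$ on $K^M_3(L_3)\hot\Q_\ell$. He left open whether this extends to higher codimension.

The obstacle is that a cohomology class of degree at least $3$ may vanish at the generic point modulo every power of $\ell$ without being supported on a divisor. We show that such classes can be recovered from the tame symbols, provided that one looks at cokernels of Frobenius as well as kernels.

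For a nonzero polynomial $f\in\F[x_1,\dots,x_N]$, the tame symbols form the Gersten complex
$$
C_n^\bullet(f):\quad K^M_n(L_N)\xrightarrow{\ \del\ }\bigoplus_{\operatorname{ht}\mathfrak p=1}K^M_{n-1}(\kappa(\mathfrak p))\xrightarrow{\ \del\ }\bigoplus_{\operatorname{ht}\mathfrak p=2}K^M_{n-2}(\kappa(\mathfrak p))\longrightarrow\cdots,
$$
where $\mathfrak p$ runs through the primes of $\bar\F[x_1,\dots,x_N]$ that do not contain $f$. We complete it term by term and pass to the limit over all $f$, ordered by divisibility:
$$
\mathcal K^c_n(L_N):=\varinjlim_f\, H^c\big(C_n^\bullet(f)\hot\Q_\ell\big).
$$
These spaces depend only on the field $\F(x_1,\dots,x_N)$. For instance, $\mathcal K^0_n(L_N)$ consists of the elements of $K^M_n(L_N)\hot\Q_\ell$ with only finitely many nonzero residues.

For a smooth projective variety $X$ over $\F$ with base change $\bar X$ to $\bar\F$, consider the following conjectures.
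\begin{itemize}
\item[$T^i(X)$:] The map $\cl:\CH^i(X)\otimes\Q_\ell\to H^{2i}(\bar X,\Q_\ell(i))^{\Phi}$ is surjective.
\item[$S^i(X)$:] The action of $\Phi$ on $H^{2i}(\bar X,\Q_\ell(i))$ is semi-simple at the eigenvalue $1$.
\item[$B^i_\ell(X)$:] The kernel of $\cl$ maps to zero in $\CH^i(\bar X)\hot\Q_\ell$.
\end{itemize}
The first two are the Tate and $1$-semi-simplicity conjectures. The third is Beilinson's conjecture that $\cl$ is injective, taken modulo $\ell$-divisible cycles. When $X$ is omitted, we mean the conjecture for all smooth projective varieties over $\F$. Our main result is the following.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item\label{main1} The conjectures $T^i$, $S^i$ and $B^i_\ell$ hold for all $i$.
\item\label{main2} For all $N,s\geq1$ and $c,n\geq0$, the operator $\Phi-q^s$ is bijective on $\mathcal K^c_n(L_N)$.
\item\label{main3} For all $N,s\geq 1$, $n\geq0$ and $f$, the kernel of $\Phi-q^s$ on $C^\bullet_n(f)\otimes\Q_\ell/\Z_\ell$ is a complex whose cohomology has finite exponent.
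\end{enumerate}
Moreover, \eqref{main2} for $N\leq d+1$ implies \eqref{main1} for varieties of dimension at most $d$.
\end{theorem}

In particular, \eqref{main2} implies the Tate conjecture in every codimension, and it follows from the Tate, semi-simplicity and Beilinson conjectures. Item \eqref{main3} involves no completion.

In codimension two, Milnor K-groups of $L_N$ and their first residues suffice. Consider the following assertions, each taken for all $N\geq1$.
\begin{enumerate}[label=(\alph*)]
\item $q$ is not an eigenvalue of $\Phi$ on $K^M_4(L_N)\hot\Q_\ell$.
\item Let $y\in K^M_4(L_N)\hot\Q_\ell$. If, for some $f$, the equation $(\Phi-q)w=\del y$ has a solution $w\in C^1_4(f)\hot\Q_\ell$, then $(\Phi-q)x=y$ has a solution $x\in K^M_4(L_N)\hot\Q_\ell$.
\item $q^2$ is not an eigenvalue of $\Phi$ on $K^M_5(L_N)\hot\Q_\ell$.
\end{enumerate}

\begin{theorem}\label{thm:two}
The following hold.
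\begin{enumerate}
\item\label{two1} Assertion \textup{(a)} is equivalent to the conjunction of $T^1$ and $B^2_\ell$.
\item\label{two2} The conjectures $T^1$, $T^2$, $S^2$ and $B^2_\ell$ imply \textup{(b)}.
\item\label{two3} Assertions \textup{(a)}, \textup{(b)} and \textup{(c)} imply $T^2$ and $S^2$.
\item\label{two4} Under the conditions of Theorem \ref{thm:main}, no $q^s$ with $s\geq1$ is an eigenvalue of $\Phi$ on any $K^M_n(L_N)\hot\Q_\ell$. In particular, \textup{(c)} holds.
\end{enumerate}
\end{theorem}

Thus the kernel of $\Phi-q$ on completed $K^M_4$ detects Beilinson's conjecture in codimension two, modulo divisible cycles. Granting (a) and (c), the conjunction of $T^2$ and $S^2$ is equivalent to the local--global principle (b) for the cokernel of the same operator.

The closest earlier result in all codimensions is due to Balkan and Schreieder \cite{BS}. It concerns the direct limit of the \'etale cohomology of open subsets of projective space, a group that does not in general inject into completed Milnor K-theory. As they do, we reach rational function fields by way of hypersurfaces. Kahn \cite{Ka1} gave a sheaf-theoretic reformulation of the Tate, semi-simplicity and Beilinson conjectures. The use of a polynomial relation for the graph of Frobenius in Proposition \ref{prop:forward} goes back to Soul\'e \cite{So}, and Geisser \cite{Ge} and Kahn \cite{Ka2} developed it under the Tate and Beilinson conjectures. Lemma \ref{lem:H3} is a variant of finiteness results discussed by Colliot-Th\'el\`ene and Kahn \cite{CTK}.

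Our results fall short of the most direct analogue of Schreieder's theorem in two ways. First, we obtain Beilinson's conjecture only up to $\ell$-divisible cycles, which the completion kills. Second, we do not know whether the eigenvalues on the groups $K^M_n(L_N)\hot\Q_\ell$ alone detect $T^i$ for $i\geq2$. These groups do lose cohomology. Let $E$ be the Fermat cubic in characteristic $p\equiv1\pmod 3$ and let $\ell>3$. By Scavia and Suzuki \cite[Theorem 1.1]{SS}, $H^3(\bar E^3,\Z_\ell(3))$ maps to zero in $K^M_3(\bar\F(E^3))\hot\Z_\ell$, although it is not supported on a divisor. See also the question in \cite[p.~305]{BE}.

\section{Preliminaries and conventions}

\subsection{Conventions}
Schemes are separated and of finite type over $\F$, and varieties are integral. For a variety $X$, the ring $\bar\F(X)$ is the product of the function fields of the components of $\bar X$, and its Milnor K-theory is the corresponding product. We write $U_f\subset\A^N_\F$ for the complement of the hypersurface $V(f)$.

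Every variety of dimension $d$ is birational to a hypersurface in $\A^{d+1}$. By \cite{dJ}, it also has a dense open subset with a finite flat cover that is open in a smooth projective variety.

\subsection{Gersten complexes}
For a scheme $X$ and $m\in\Z$, Rost's cycle complex \cite{Ro} has the terms
$$
C_a(\bar X,m)=\bigoplus_{x\in\bar X,\ \dim x=a}K^M_{a+m}(\kappa(x)).
$$
The Frobenius $\Phi$ acts on it with finite orbits. We put
$$
\hat C_\bullet(\bar X,m)=C_\bullet(\bar X,m)\hot\Q_\ell,\qquad A_a(\bar X,m)_r=H_a(C_\bullet(\bar X,m)/\ell^r).
$$
If $X$ has pure dimension $d$, we also write $C^c(\bar X,K_j)=C_{d-c}(\bar X,j-d)$, and similarly $\hat C^c(\bar X,K_j)$ and $A^c(\bar X,K_j)_r$. Thus $C^c_n(f)=C^c(\bar U_f,K_n)$. We use the following facts from \cite{Ro}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Proper pushforward, flat pullback and multiplication by a unit commute with $\del$ up to sign. For $g$ finite flat of constant degree, $g_*g^*=\deg g$.
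\item\label{G2} For $Z\subset X$ closed, there is a termwise split exact sequence
$$
0\to C_\bullet(\bar Z,m)\to C_\bullet(\bar X,m)\to C_\bullet(\bar X\setminus\bar Z,m)\to0 .
$$
\item\label{G3} $A^c(\A^N_{\bar\F},K_j)_r=A^c(\Spec\bar\F,K_j)_r$. As $\bar\F^*$ is divisible, this is $\Z/\ell^r$ for $c=j=0$ and zero otherwise.
\item\label{G4} For smooth schemes, the groups $A^c(\bar X,K_j)_r$ have products and pullbacks that satisfy the projection formula. Hence $\CH^d(\bar X\times\bar X)/\ell^r$ acts on them if $X$ is smooth projective of dimension $d$.
\end{enumerate}

\subsection{The theorems of Voevodsky and Bloch--Ogus}
For a field $E\supset\bar\F$, we have $K^M_j(E)/\ell^r\cong H^j(E,\mu_{\ell^r}^{\otimes j})$ by \cite{Vo}. Since $E$ contains all $\ell$-power roots of unity, the Bockstein maps vanish, and so the maps
\begin{equation}\label{eq:inj}
\ell^{r'}:K^M_j(E)/\ell^r\longrightarrow K^M_j(E)/\ell^{r+r'}
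\end{equation}
are injective. Therefore $C_a(\bar X,m)\hot\Z_\ell$ is torsion-free. It is also complete, and its reduction modulo $\ell^r$ is $C_a(\bar X,m)/\ell^r$.

Let $X$ be a smooth variety and let $\pi:\bar X_{\text{\'et}}\to\bar X_{\mathrm{Zar}}$ be the natural map. By \cite{BO}, the Leray spectral sequence of $\pi$ agrees from $E_2$ on with the coniveau spectral sequence. It takes the $\Phi$-equivariant form
\begin{equation}\label{eq:BO}
E_2^{c,j}=A^c(\bar X,K_j)_r\otimes\mu_{\ell^r}^{\otimes(i-j)}\ \Longrightarrow\ H^{c+j}(\bar X,\mu_{\ell^r}^{\otimes i}).
\end{equation}
Here $E_2^{c,j}=0$ unless $0\leq c\leq j\leq\dim X$. Moreover, $E_2^{i,i}=\CH^i(\bar X)/\ell^r$, and the edge map is the cycle class map $\cl_r$. Since $\Phi$ acts on $\mu_{\ell^r}$ by $q$, the operator $\Phi-1$ on $E_2^{c,j}$ is a unit times the operator $\Phi-q^{j-i}$ on $A^c(\bar X,K_j)_r$.

\subsection{Cycle conjectures}
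Let $X$ be a smooth projective variety. By \cite{De}, the eigenvalues of $\Phi$ on $H^w(\bar X,\Q_\ell(i))$ have absolute value $q^{i-w/2}$. Let $I^i\subset H^{2i}(\bar X,\Z_\ell(i))$ be the image of $\CH^i(\bar X)\otimes\Z_\ell$.

\begin{lemma}\label{lem:TS}
$T^i(X)$ and $S^i(X)$ both hold if and only if $1$ is not an eigenvalue of $\Phi$ on $(H^{2i}(\bar X,\Z_\ell(i))/I^i)\otimes\Q_\ell$.
\end{lemma}

\begin{proof}
The last condition says that the generalized eigenspace for $1$ lies in $I^i\otimes\Q_\ell$. On this space $\Phi$ has finite order, and by averaging, its invariants are the image of $\CH^i(X)\otimes\Q_\ell$.
\end{proof}

We quote two results on divisors. By Milne \cite[Proposition 8.2 and Remark 8.5]{Mi}, $T^1(X)$ implies $S^1(X)$. By Schreieder \cite[Theorem 3.4]{Sch},
\begin{equation}\label{eq:Sch}
T^1(X)\iff q\text{ is not an eigenvalue of $\Phi$ on }K^M_2(\bar\F(X))\hot\Q_\ell .
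\end{equation}

\section{Frobenius on completed Gersten complexes}

Fix $s\geq1$ and put $u=\Phi-q^s$. Let $D(X,m)$ be the complex with
$$
D_a(X,m)=\hat C_a(\bar X,m)\oplus\hat C_{a+1}(\bar X,m),\qquad \del(w,y)=(\del w,\,uw-\del y).
$$
This is a shifted cone of $u$, so there are exact sequences
\begin{equation}\label{eq:cone}
0\to\operatorname{coker}\big(u\,|\,H_{a+1}(\hat C)\big)\to H_a(D)\to\ker\big(u\,|\,H_a(\hat C)\big)\to0 .
\end{equation}
We call $X$ \emph{$s$-acyclic} if $D(X,m)$ is exact for all $m$. The sequence in \ref{G2} stays exact after completion, and so it gives a long exact localization sequence for $D$. By \ref{G3}, affine space is $s$-acyclic.

A sequence $(M_r)_{r\geq1}$ of $\Z_\ell$-modules is \emph{bounded} if a single power of $\ell$ kills every $M_r$. A morphism of sequences is an \emph{isogeny} if its kernel and cokernel are bounded. Equivalently, it is invertible in the abelian category of sequences modulo bounded ones. By the five lemma in that category, the sequences with an action of $\Phi$ on which $u$ is an isogeny are closed under extensions and under kernels and cokernels of equivariant maps. They include every sequence killed by $P(\Phi)$ for some $P\in\Z_\ell[t]$ with $P(q^s)\neq0$.

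\begin{lemma}\label{lem:bounded}
For a scheme $X$ and $m\in\Z$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D(X,m)$ is exact.
\item The complex $\ker(u\,|\,C_\bullet(\bar X,m)\otimes\Q_\ell/\Z_\ell)$ has homology of finite exponent.
\item $u$ is an isogeny on $(A_a(\bar X,m)_r)_r$ for every $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C_\bullet(\bar X,m)$ and $D=D(X,m)$. Let $D^\circ\subset D$ be the complex formed in the same way from $C\hot\Z_\ell$.

If $\Phi^kx=x$ in $C$, then $(1-q^{sk})x\in uC$. Hence $u$ is surjective on $C\otimes\Q_\ell/\Z_\ell$. The complex in (ii) is therefore quasi-isomorphic to $D^\circ\otimes\Q_\ell/\Z_\ell=D/D^\circ$.

Assume (i). Each $D_a$ is a Banach space with unit ball $D^\circ_a$, and $\del$ maps $D_{a+1}$ continuously onto the closed subspace of cycles in $D_a$. By the open mapping theorem, a power of $\ell$ kills $H_a(D^\circ)$. Since $H_{a+1}(D/D^\circ)\cong H_a(D^\circ)$, we obtain (ii).

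Assume (ii). The complex $D^\circ/\ell^r$ is the kernel of the surjection $\ell^r$ on $D/D^\circ$. Hence $(H_a(D^\circ/\ell^r))_r$ is bounded for each $a$. By the analogue of \eqref{eq:cone} modulo $\ell^r$, this boundedness is equivalent to (iii).

Finally, $H_a(D^\circ)$ is an extension of $\varprojlim H_a(D^\circ/\ell^r)$ by $\varprojlim^1H_{a+1}(D^\circ/\ell^r)$. So (iii) implies that it is torsion, which is (i).
\end{proof}

\begin{proposition}\label{prop:devissage}
For $d\geq0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All smooth projective varieties of dimension at most $d$ are $s$-acyclic.
\item All schemes of dimension at most $d$ are $s$-acyclic.
\item All $U_f\subset\A^N$ with $1\leq N\leq d+1$ are $s$-acyclic.
\item $\Phi-q^s$ is bijective on $\mathcal K^c_n(L_N)$ for all $c$, $n$ and $1\leq N\leq d+1$.
\end{enumerate}
\end{proposition}

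\begin{proof}
By induction on $d$, we may assume that all schemes of dimension less than $d$ are $s$-acyclic. Removing a closed subset of dimension less than $d$ then does not change the homology of $D$. So (ii) can be checked on one variety in each birational class of dimension $d$.

If $V'\to V$ is a finite flat cover of varieties, then $D(V,m)$ is a direct summand of $D(V',m)$ by \ref{G1}. De Jong's theorem thus shows that (i) implies (ii). The converse is trivial.

As $\A^N$ is $s$-acyclic, the boundary map is an isomorphism
\begin{equation}\label{eq:boundary}
H_a(D(U_f,m))\cong H_{a-1}(D(V(f),m)).
\end{equation}
Hence (ii) implies (iii). By \eqref{eq:cone}, item (iv) says that the direct limit over $f$ of the groups \eqref{eq:boundary} vanishes. So (iii) implies (iv).

Assume (iv). Let $f\in\F[x_1,\dots,x_{d+1}]$ be irreducible and let $g$ be prime to $f$. Under \eqref{eq:boundary}, restriction from $U_f$ to $U_{fg}$ corresponds to pushforward from $V(f)$ to $V(fg)$. The composite
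$$
D(V(f),m)\longrightarrow D(V(fg),m)\longrightarrow D(V(f)\setminus V(g),m)
$$
is a quasi-isomorphism, because $V(f)\cap V(g)$ has dimension less than $d$. Hence the homology of $D(V(f),m)$ injects into the direct limit, which is zero. Thus $V(f)$ is $s$-acyclic, and (ii) follows.
\end{proof}

\section{The cycle conjectures and completed Gersten complexes}

In this section $X$ is a smooth projective variety of dimension $d$.

\begin{proposition}\label{prop:forward}
Assume $T^i(X)$ and $S^i(X)$ for all $i$, and $B^d_\ell$ for the components of $X\times X$. Then $X$ is $s$-acyclic for all $s\geq1$.
\end{proposition}

\begin{proof}
Let $F:\bar X\to\bar X$ be the geometric Frobenius morphism. Let $V_i\subset H^{2i}(\bar X,\Q_\ell)$ be the generalized eigenspace of $F^*$ for $q^i$, and let $V'$ be the $F^*$-stable complement of $\bigoplus_iV_i$ in $H^*(\bar X,\Q_\ell)$. The characteristic polynomial $P\in\Z_\ell[t]$ of $F^*$ on $V'$ has no root of the form $q^k$ with $k\in\Z$, by Deligne's theorem.

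By assumption, $F^*$ acts on $V_i$ as the scalar $q^i$, and $V_i$ is spanned by classes of cycles on $X$. Under Poincar\'e duality, $V_i$ pairs perfectly with $V_{d-i}$ and is orthogonal to the other generalized eigenspaces. So the projector onto $V_i$ is induced by a $\Q_\ell$-linear combination of products $Z'\times Z$, with $Z\in\CH^i(X)$ and $Z'\in\CH^{d-i}(X)$.

Let $\Gamma\in\CH^d(X\times X)\otimes\Z_\ell$ be the combination of transposed graphs of powers of $F$ that acts as $P(F^*)$. On cohomology it kills $V'$ and acts on $V_i$ by $P(q^i)$. By the K\"unneth formula, $\Gamma$ is homologically equivalent to a combination of products as above. By $B^d_\ell$, there are $e\geq0$ and finitely many $b_\nu\in\Z_\ell$, $Z_\nu$, $Z'_\nu$ such that
\begin{equation}\label{eq:relation}
\ell^e\Gamma=\sum_\nu b_\nu\,Z'_\nu\times Z_\nu\quad\text{in }\CH^d(\bar X\times\bar X)/\ell^r\quad\text{for all }r.
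\end{equation}

We let \eqref{eq:relation} act on $A^c(\bar X,K_j)_r$. A product $Z'\times Z$ sends $\xi$ to $h_*(\xi\cdot Z')\cdot Z$, where $h:\bar X\to\Spec\bar\F$ is the structure map. By \ref{G3}, this is a $\Z/\ell^r$-multiple of $Z$, and so it is fixed by $\Phi$. Therefore
$$
\ell^e(\Phi-1)P(F^*)=0\quad\text{on }A^c(\bar X,K_j)_r .
$$

The composite $F^*\Phi$ is the flat pullback along the absolute $q$-Frobenius of $\bar X$. At a point $x$ of codimension $c$, this map has multiplicity $q^c$, and it acts on $K^M_{j-c}(\kappa(x))$ by $q^{j-c}$. Hence $F^*=q^j\Phi^{-1}$. It follows that $A^c(\bar X,K_j)_r$ is killed by $P_j(\Phi)$ for every $r$, where
$$
P_j(t)=\ell^e(t-1)\,t^{\deg P}P(q^j/t)\in\Z_\ell[t].
$$
Since $P_j(q^s)\neq0$ for $s\geq1$, Lemma \ref{lem:bounded} completes the proof.
\end{proof}

\begin{proposition}\label{prop:backward}
If $X$ is $s$-acyclic for all $s\geq1$, then $T^i(X)$, $S^i(X)$ and $B^i_\ell(X)$ hold for all $i$.
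\end{proposition}

\begin{proof}
Fix $i$ and consider the hypercohomology groups
$$
Q^w_r=\mathbb H^w\big(\bar X_{\mathrm{Zar}},\tau_{>i}R\pi_*\mu_{\ell^r}^{\otimes i}\big).
$$
They are the abutment of a spectral sequence whose $E_2$-page consists of the finitely many rows $j>i$ of \eqref{eq:BO}. By Lemma \ref{lem:bounded} with $s=j-i$, the operator $\Phi-1$ is an isogeny on each of these $E_2$-terms. Hence it is an isogeny on all later terms, and so on $(Q^w_r)_r$.

The hypercohomology of $\tau_{\leq i}R\pi_*\mu_{\ell^r}^{\otimes i}$ is $\CH^i(\bar X)/\ell^r$ in degree $2i$, and it vanishes in higher degrees. We obtain an equivariant exact sequence
\begin{equation}\label{eq:les}
H^{2i-1}(\bar X,\mu_{\ell^r}^{\otimes i})\to Q^{2i-1}_r\to\CH^i(\bar X)/\ell^r\xrightarrow{\cl_r}H^{2i}(\bar X,\mu_{\ell^r}^{\otimes i})\to Q^{2i}_r\to0 .
\end{equation}

Put $M=H^{2i}(\bar X,\Z_\ell(i))/I^i$. By \eqref{eq:les} and the Bockstein sequence, $M/\ell^r\to Q^{2i}_r$ is injective, and its cokernel lies in the finite torsion subgroup of $H^{2i+1}(\bar X,\Z_\ell(i))$. So $\Phi-1$ is an isogeny on $(M/\ell^r)_r$. As $M$ is finitely generated, $M/(\Phi-1)M$ is finite. Lemma \ref{lem:TS} gives $T^i(X)$ and $S^i(X)$.

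By Deligne's theorem and the Bockstein sequence, $\Phi-1$ is also an isogeny on the first term of \eqref{eq:les}. Hence it is an isogeny on the cokernel of the first map, which is $(\ker\cl_r)_r$. In particular, some $\ell^e$ kills $(\ker\cl_r)^\Phi$ for all $r$.

Every element of $\ker\cl$ has a nonzero multiple that comes from some $z\in\CH^i(X)\otimes\Z_\ell$ whose class in $H^{2i}(\bar X,\Z_\ell(i))$ is zero. The reduction of $z$ lies in $(\ker\cl_r)^\Phi$ for all $r$. So $\ell^ez=0$ in $\CH^i(\bar X)\hot\Z_\ell$, which proves $B^i_\ell(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:forward} and \ref{prop:backward}, item \eqref{main1} holds if and only if all smooth projective varieties are $s$-acyclic for all $s\geq1$. By Proposition \ref{prop:devissage}, this is equivalent to \eqref{main2}, and also to the $s$-acyclicity of all $U_f$ for all $s\geq 1$. The latter is \eqref{main3} by Lemma \ref{lem:bounded}. The last sentence of the theorem follows from Propositions \ref{prop:devissage} and \ref{prop:backward}.
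\end{proof}

\section{Cycles of codimension two}

The proof of Theorem \ref{thm:two} needs three lemmas. The first passes from an arbitrary function field to a rational one.

\begin{lemma}\label{lem:retract}
Let $X$ be a variety of dimension $d$. There are a dense open subset $X^\circ\subset X$, a nonzero $f\in\F[x_1,\dots,x_{d+1}]$, and $\Phi$-equivariant maps
$$
\sigma:C^\bullet(\bar X^\circ,K_j)\to C^\bullet_{j+1}(f),\qquad\rho:K^M_{j+1}(L_{d+1})\to K^M_j(\bar\F(X)),
$$
such that $\sigma$ commutes with $\del$ up to sign and $\rho\sigma=\id$ in degree zero.
\end{lemma}

\begin{proof}
Write $\F(X)=\F(x_1,\dots,x_d)(\theta)$ with $\theta$ separable, and let $g(t)$ be the minimal polynomial of $\theta$, where $t=x_{d+1}$. Over a small principal open subset $B\subset\A^d$, the scheme $X^\circ=V(g)\subset B\times\A^1$ is finite \'etale over $B$ and open in $X$. Its complement in $B\times\A^1$ has the form $U_f$.

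Let $W=X^\circ\times_BU_f$. The projection $p_1:W\to X^\circ$ is flat, the projection $p_2:W\to U_f$ is finite, and $t-\theta$ is a unit on $W$. Put
$$
\sigma(\xi)=p_{2*}\big(\{t-\theta\}\cdot p_1^*\xi\big),
$$
and let $\rho$ be the residue along $g$. By \ref{G1}, $\sigma$ commutes with $\del$ up to sign. Residues are compatible with norms, so $\rho\sigma(\xi)$ is a sum over the places of $\bar\F(X)(t)$ that lie above $g$. Only the place $t=\theta$ contributes, and it contributes $\xi$.
\end{proof}

\begin{lemma}\label{lem:eigen}
For $n,s\geq1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q^s$ is not an eigenvalue on $K^M_n(L_N)\hot\Q_\ell$ for any $N$.
\item $q^s$ is not an eigenvalue on $\hat C_a(\bar X,m)$ for any scheme $X$ and $a+m<n$.
\item $q^s$ is not an eigenvalue on $K^M_{n-1}(\bar\F(X))\hot\Q_\ell$ for any smooth projective variety $X$.
\end{enumerate}
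\end{lemma}

\begin{proof}
The completion of a direct sum embeds into the product of the completions, and all these completions are torsion-free. So absence of an eigenvalue on $\hat C_a(\bar X,m)$ can be checked on each of the groups $K^M_{a+m}(\bar\F(Y))\hot\Q_\ell$, for subvarieties $Y\subset X$ of dimension $a$.

For $j<n$, repeated use of Lemma \ref{lem:retract} exhibits $K^M_j(\bar\F(Y))$ as an equivariant direct summand of some $K^M_n(L_N)$. Hence (i) implies (ii), which clearly implies (iii).

By de Jong's theorem and \ref{G1}, item (iii) extends to all varieties. By \ref{G3}, $K^M_n(L_N)\hot\Q_\ell$ injects into $C^1_n(1)\hot\Q_\ell$. So (iii) implies (i).
\end{proof}

\begin{lemma}\label{lem:H3}
Assume $B^2_\ell$, and let $X$ be a smooth projective variety. Then the groups $A^0(\bar X,K_3)_r$ are finite. They are killed by $P(\Phi)$ for some $P\in\Z_\ell[t]$, independent of $r$, with $P(q)\neq0$.
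\end{lemma}

\begin{proof}
Let $J$ be the image of $\CH^2(\bar X)\otimes\Z_\ell$ in $H^4(\bar X,\Z_\ell(2))/\text{torsion}$, and let $z$ lie in the kernel of the map onto $J$. Then $z$ is defined over a finite extension $\F'$ of $\F$. Applying $B^2_\ell$ to the components of the $\F$-scheme $X_{\F'}$, we find that some $\ell^ez$ is divisible by every power of $\ell$. Hence $z\otimes\Q_\ell/\Z_\ell=0$, and so $\CH^2(\bar X)\otimes\Q_\ell/\Z_\ell=J\otimes\Q_\ell/\Z_\ell$.

The direct limit over $r$ of \eqref{eq:BO} gives an exact sequence
$$
H^3(\bar X,\Q_\ell/\Z_\ell(2))\to H^3_{nr}(\bar X,\Q_\ell/\Z_\ell(2))\to J\otimes\Q_\ell/\Z_\ell\to H^4(\bar X,\Q_\ell/\Z_\ell(2)).
$$
The last map has finite kernel. So the second group is an extension of a finite group by a quotient of the first. In particular, its $\ell^r$-torsion is finite. By Deligne's theorem, it is killed by a polynomial in $\Phi$ that does not vanish at $1$. By \eqref{eq:inj}, it contains $A^0(\bar X,K_3)_r\otimes\mu_{\ell^r}^{\otimes(-1)}$, and the lemma follows.
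\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In the first three parts we take $s=1$, so that $u=\Phi-q$.

\emph{Item \eqref{two1}.} Assume (a). By Lemma \ref{lem:eigen}, $q$ is not an eigenvalue on completed $K^M_2$ or $K^M_3$ of any $\bar\F(X)$. Hence $T^1$ holds by \eqref{eq:Sch}.

Let $z$ be a $\Z_\ell$-cycle of codimension two on a smooth projective variety $X$, with support $Z$, whose class in $H^4(\bar X,\Z_\ell(2))$ is zero. Then $z$ is the boundary of a class $\alpha\in H^3(\bar X\setminus\bar Z,\Z_\ell(2))$, and $(\Phi-1)\alpha$ comes from $H^3(\bar X,\Z_\ell(2))$. Since $\Phi-1$ is invertible on $H^3(\bar X,\Q_\ell(2))$, we can choose $\alpha$ invariant after multiplying $z$ by a power of $\ell$.

After a twist, the image of $\alpha$ in $K^M_3(\bar\F(X))\hot\Z_\ell$ is killed by $u$, and so it is zero. Modulo $\ell^r$, this image lies in the term $E_2^{0,3}$ of \eqref{eq:BO}. By the construction of the coniveau spectral sequence, $d_2$ sends it to $\pm z\in\CH^2(\bar X)/\ell^r$. Hence $z=0$ in $\CH^2(\bar X)\hot\Z_\ell$, which proves $B^2_\ell$.

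Conversely, assume $T^1$ and $B^2_\ell$. Let $X$ be smooth projective and let $v\in K^M_3(\bar\F(X))\hot\Z_\ell$ satisfy $uv=0$. By \eqref{eq:Sch} and Lemma \ref{lem:eigen} with $n=3$, we have $\del v=0$. So $v\in\varprojlim A^0(\bar X,K_3)_r$. Lemma \ref{lem:H3} gives $P(q)v=0$, hence $v=0$. Now (a) follows from Lemma \ref{lem:eigen} with $n=4$.

\emph{Item \eqref{two2}.} By item \eqref{two1} and Lemma \ref{lem:eigen}, $u$ is injective on $\hat C_a(\bar X,m)$ whenever $a+m\leq3$. We claim that
\begin{equation}\label{eq:claim}
H_{d-1}(D(X,m))=0\quad\text{if }\dim X\leq d\text{ and }d+m\leq3 .
\end{equation}
We argue by induction on $d$. If $Z\subset X$ is closed of dimension at most $d-1$, then $H_{d-1}(D(Z,m))=0$ by the injectivity of $u$, and $H_{d-2}(D(Z,m))=0$ by induction. So removing $Z$ does not change the group in \eqref{eq:claim}. By de Jong's theorem and \ref{G1}, we may assume that $X$ is smooth projective of dimension $d$.

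Put $j=d+m\leq3$. By \eqref{eq:cone}, it suffices to show that $u$ is bijective on $H^c(\hat C^\bullet(\bar X,K_j))$ for $c=0,1$. For this it is enough that the groups $A^c(\bar X,K_j)_r$ with $c=0,1$ are finite and killed by one polynomial in $\Phi$ that does not vanish at $q$. Indeed, finiteness makes the $\varprojlim^1$ terms vanish.

For $(c,j)=(0,3)$ this is Lemma \ref{lem:H3}. In the other cases $E_2^{c,j}=E_\infty^{c,j}$ in \eqref{eq:BO}, because all differentials into or out of this term have zero source or target. Taking $i=j-1$, we see that $A^c(\bar X,K_j)_r\otimes\mu_{\ell^r}^{\otimes(-1)}$ is a subquotient of the finite group $H^{c+j}(\bar X,\mu_{\ell^r}^{\otimes(j-1)})$. If $c+j\neq2j-2$, Deligne's theorem provides the polynomial. Otherwise $(c,j)$ is $(0,2)$ or $(1,3)$, and the term is a subquotient of $H^{2j-2}$ modulo algebraic classes. The polynomial is then provided by Lemma \ref{lem:TS}, together with $T^1$ and $S^1$, respectively $T^2$ and $S^2$. This proves \eqref{eq:claim}.

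By \eqref{eq:boundary} and \eqref{eq:claim}, $H_{N-1}(D(U_f,4-N))=0$. Let $y$ and $w$ be as in (b). Then $u\del w=0$, and so $\del w=0$. Thus $(w,y)$ is a cycle in $D_{N-1}(U_f,4-N)$. It is therefore of the form $(\del x,ux)$, which proves (b).

\emph{Item \eqref{two3}.} Let $X$ be a smooth projective variety, and let $\gamma\in H^4(\bar X,\Z_\ell(2))$ satisfy $(\Phi-1)\gamma\in I^2$. By Lemma \ref{lem:TS}, it suffices to show that $\ell^e\gamma\in I^2$ for some $e$.

Algebraic classes vanish at the generic points. So, after a twist, the image of $\gamma$ in $K^M_4(\bar\F(X))\hot\Z_\ell$ is killed by $\Phi-q^2$. By (c) and Lemma \ref{lem:eigen}, this image is zero. Thus every reduction $\gamma_r\in H^4(\bar X,\mu_{\ell^r}^{\otimes2})$ lies in the first step $N^1$ of the coniveau filtration.

The second step $N^2$ consists of the algebraic classes, and $N^1/N^2=E_\infty^{1,3}=E_2^{1,3}$. The classes $\gamma_r$ therefore define an element of $\varprojlim A^1(\bar X,K_3)_r$ that is killed by $u$. By item \eqref{two1} and Lemma \ref{lem:H3}, the groups $A^0(\bar X,K_3)_r$ are finite, so
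$$
\varprojlim_r A^1(\bar X,K_3)_r=H^1\big(C^\bullet(\bar X,K_3)\hot\Z_\ell\big).
$$
Represent our element by a cocycle $w$. Then $uw=\del y$ for some $y\in K^M_3(\bar\F(X))\hot\Z_\ell$.

Restricting to $X^\circ$ and applying Lemma \ref{lem:retract} gives $\del\sigma y=\pm u\sigma w$. By (b), $\sigma y=ux'$ for some $x'\in K^M_4(L_{\dim X+1})\hot\Q_\ell$. Hence $y=ux$ with $x=\rho x'$, and so $u(w-\del x)=0$ in $\hat C^1(\bar X,K_3)$. By (a) and Lemma \ref{lem:eigen}, $w=\del x$.

It follows that some $\ell^e$ kills the class of $w$. This means that $\ell^e\gamma_r$ is algebraic for all $r$, that is,
$$
\ell^e\gamma\in I^2+\ell^rH^4(\bar X,\Z_\ell(2))\quad\text{for all }r.
$$
As $H^4(\bar X,\Z_\ell(2))$ is finitely generated, $\ell^e\gamma\in I^2$.

\emph{Item \eqref{two4}.} By Propositions \ref{prop:devissage} and \ref{prop:forward}, every scheme is $s$-acyclic for all $s\geq 1$. We show by induction on $j$ that $q^s$ is not an eigenvalue on $K^M_j(\bar\F(X))\hot\Q_\ell$ for any variety $X$. The case $j<0$ is trivial. Suppose that $\Phi v=q^sv$. By induction all residues of $v$ vanish. Hence $v$ lies in $H_d(D(X,j-d))=0$, where $d=\dim X$.
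\end{proof}

\begin{thebibliography}{CTK}

\bibitem[BS]{BS} S.~Balkan and S.~Schreieder, \emph{Cycle conjectures and birational invariants over finite fields}, arXiv:2406.14438.

\bibitem[BE]{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem[BO]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974), 181--201.

\bibitem[CTK]{CTK} J.-L.~Colliot-Th\'el\`ene and B.~Kahn, \emph{Cycles de codimension 2 et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013), 1--53.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

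\bibitem[Ge]{Ge} T.~Geisser, \emph{Tate's conjecture, algebraic cycles and rational K-theory in characteristic $p$}, K-Theory \textbf{13} (1998), 109--122.

\bibitem[Ka1]{Ka1} B.~Kahn, \emph{A sheaf-theoretic reformulation of the Tate conjecture}, arXiv:math/9801017.

\bibitem[Ka2]{Ka2} B.~Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{36} (2003), 977--1002.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. \textbf{108} (1986), 297--360.

\bibitem[Ro]{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[SS]{SS} F.~Scavia and F.~Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem[Sch]{Sch} S.~Schreieder, \emph{Remarks on Milnor K-theory and Tate's conjecture for divisors}, arXiv:2406.18706.

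\bibitem[So]{So} C.~Soul\'e, \emph{Groupes de Chow et K-th\'eorie de vari\'et\'es sur un corps fini}, Math. Ann. \textbf{268} (1984), 317--345.

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}
\end{document}
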